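\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ro}{\mathcal{R}_0}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\providecommand{\keywords}[1]{\textbf{Keywords:} #1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Robust stabilization of a Sterile Insect Technique model\\ from the total male count:\\ a sharp obstruction and a universal feedback law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the feedback stabilization of the Sterile Insect Technique (SIT) dynamics when only the total number of males, wild and sterile together, is measured.

We first determine the robustness margin of time-invariant feedback laws. No such law, whatever its finite dimension and even if it is discontinuous, stabilizes extinction for all sterile male death rates in $[\delta_-,\delta_+]$ when $\delta_+/\delta_->1+\gamma_s/(\Ro-1)$. Here $\Ro$ is the basic offspring number and $\gamma_s$ the mating competitiveness. This threshold is sharp, and it allows an uncertainty of only $1.3\%$ for the usual mosquito parameters.

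We then remove this limitation with an explicit sampled law with resets, which contains no biological parameter. This one law exponentially stabilizes extinction for all parameter values, including those which vary with the seasons and in space, using a single trap of unknown efficiency. If the released males are partly fertile, it does so whenever some release strategy does.
\end{abstract}

\noindent\keywords{Sterile Insect Technique, Pest control, Output feedback, Robust stabilization, Topological degree, Adaptive control, Seasonality, Reaction-diffusion system.}

\section{Introduction}

The fight against dengue, chikungunya and malaria relies heavily on the control of mosquitoes. Since insecticides harm other species and select for resistance, more specific methods are sought. In the Sterile Insect Technique (SIT), sterilized males are released so that most wild females have no offspring \cite{DHR}. A feedback law adjusts the releases to trap counts, in order to eliminate the pest with a finite number of sterile males despite a poorly known environment.

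Many such laws are available. Impulsive laws based on measurements of the wild population are given in \cite{BCDV,AD}, backstepping laws in \cite{AAC,CR}, linear laws in \cite{AAC,Agbo2} and a distributed state feedback for a reaction-diffusion model in \cite{AAC2}. The observer of \cite{Agbo1} uses separate counts of wild and sterile males. However, unless the released insects are marked, a trap gives only the total number of males.

Agbo Bidi, Almeida and Coron \cite{AAC} brought out the resulting dilemma. Their laws which are robust in simulations need quantities that are hard to measure. Their law based on the total number of males fails under very small changes of the parameters. They also list seasons and spatial heterogeneity among the main issues left open. Later, Bliman \cite[Theorem 7]{Bliman} obtained elimination from the total male count with an interval observer that contains a copy of the model (see also \cite{BB}). A law using the total numbers of males and of females was found by reinforcement learning in \cite{ACHL}, and a model-free sampled law using the aquatic population was proposed in \cite{JAF}. These last two laws are supported by simulations. To our knowledge, it was not known whether robust stabilization from the total male count is possible.

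We answer this question in two steps. In Section~\ref{sec:margin} we show that the fragility seen in \cite{AAC} is shared by \emph{all} finite-dimensional time-invariant laws, and we compute their best robustness margin (Theorem~\ref{th:margin}). In Section~\ref{sec:universal} we show that a law with resets needs \emph{no} knowledge of the parameters (Theorem~\ref{th:universal}). Its simplest form is the following weekly rule, started with $k=2$.
\begin{quote}
If the trap count is at most $k$ times the previous release, reduce the release by the fraction $1/k$. Otherwise double $k$ and release $k$ times the trap count.
\end{quote}
The theorem covers seasons, heterogeneous habitats and residual fertility. We also treat a limited production capacity (Theorem~\ref{th:capacity}), and immigration and counting errors (Theorem~\ref{th:iss}). The models are described in Section~\ref{sec:model} and the laws are compared in Section~\ref{sec:comparison}.

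\begin{remark}
Degree obstructions to stabilization go back to \cite{KZ,Brockett,Coron90}, and it is classical that time-varying laws may circumvent them \cite[Chapter 11]{Coron07}. Our obstruction differs in that each model of the family is stabilizable. The idea of retuning a controller whenever the output crosses a moving threshold comes from the adaptive control of linear systems \cite{Mar,FB,MD}.
\end{remark}

\section{Mathematical modeling of the population and of the measurements}\label{sec:model}

\subsection{SIT model in a homogeneous environment}

The model of \cite{AAC}, which is that of \cite{SBD} without the Allee effect, is
\begin{equation}\label{ode}
\begin{aligned}
\dot E&=\beta_EF\Big(1-\frac EK\Big)-aE, &\qquad \dot M&=cE-\delta_MM,\\
\dot F&=bPE-\delta_FF, & \dot M_s&=u-\delta_sM_s,
\end{aligned}
\end{equation}
where
\begin{equation}\label{defP}
P:=\frac{M}{M+\gamma_sM_s},\qquad a:=\nu_E+\delta_E,\quad b:=\nu\nu_E,\quad c:=(1-\nu)\nu_E,
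\end{equation}
and
\begin{itemize}
\item $E,M,F,M_s\geq0$ are the densities of the aquatic phase, of wild males, of fertilized females and of sterile males, and $u\geq 0$ is the release rate;
\item $\beta_E,\nu_E>0$ are the oviposition and hatching rates, and $\nu\in(0,1)$ is the proportion of females at emergence;
\item $\delta_E,\delta_M,\delta_F,\delta_s>0$ are the death rates;
\item $K>0$ is the carrying capacity and $\gamma_s>0$ the competitiveness of sterile males.
\end{itemize}
When $M=M_s=0$, $P$ may take any value in $[0,1]$. The output is $y:=M+M_s$. For \eqref{ode} we assume that $\Ro:=\beta_Eb/(a\delta_F)>1$, so that without releases the aquatic phase settles at $E^*:=K(1-1/\Ro)$. We set
\begin{equation}\label{kappa}
\kappa:=1+\frac{\gamma_s}{\Ro-1}.
\end{equation}

\begin{definition}\label{def:law}
A time-invariant feedback law is a system
\begin{equation}\label{law}
u=h(y,w),\qquad \dot w=g(y,w),\qquad w\in\RR^p,
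\end{equation}
where $p\geq 1$ and $(h,g):[0,+\infty)\times\RR^p\to[0,+\infty)\times\RR^p$ is measurable and locally bounded.
\end{definition}

Static laws (take $g=-w$) and observer-based laws are of this form. As in \cite{AAC}, solutions are taken in the sense of Filippov \cite{Fil}. Thus \eqref{law} means $(u,\dot w)\in\Phi(y,w)$, where $\Phi$ is the Filippov regularization of $(h,g)$. For a continuous law, $\Phi=\{(h,g)\}$. A compact set is asymptotically stable if it is Lyapunov stable and attracts all the solutions starting near it. Its basin is the set of points from which all the solutions converge to it. The \emph{pest-free system} is the restriction of the closed-loop system to the invariant set $E=M=F=0$. Its state is $(M_s,w)=(y,w)$.

\subsection{SIT model with seasons, space and periodic releases}

Let the habitat $\Omega$ be a smooth bounded connected open subset of a Euclidean space. Let $\tau>0$ and $t_n:=n\tau$. With diffusion constants $D_M,D_F,D_s>0$ and Neumann boundary conditions, we consider
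\begin{equation}\label{pde}
\begin{aligned}
\partial_tE&=\beta_EF\Big(1-\frac EK\Big)-aE,\\
\partial_tM&=D_M\Delta M+cE-\delta_MM+I_M,\\
\partial_tF&=D_F\Delta F+b\big(\varepsilon+(1-\varepsilon)P\big)E-\delta_FF+I_F,\\
\partial_tM_s&=D_s\Delta M_s-\delta_sM_s,\qquad M_s(t_n^+)=M_s(t_n)+U_n\chi_n .
\end{aligned}
\end{equation}
Here $\varepsilon\in[0,1]$ is the residual fertility of the released males and $I_M,I_F$ are immigration terms. The control is the number $U_n\geq0$, and $\chi_n(x)$ describes where the $n$-th release is made. Just before this release one reads the trap count
\begin{equation}\label{count}
y_n=\int_\Omega q_n(x)\,(M+M_s)(t_n,x)\,dx+\zeta_n\geq 0,
\end{equation}
where $q_n$ is the trapping efficiency and $\zeta_n$ a counting error.

All the biological coefficients are now measurable functions of $(t,x)$, with no regularity or periodicity. We only assume that, for some $\Lambda\geq1$,
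\begin{equation}\label{bounds}
\begin{gathered}
\beta_E,\ \nu_E,\ \nu,\ 1-\nu,\ \delta_E,\ \delta_M,\ \delta_F,\ \delta_s,\ \gamma_s,\ K\ \in[1/\Lambda,\Lambda],\\
I_M,\ I_F,\ \chi_n,\ q_n\in[0,\Lambda],\qquad \int_\Omega\chi_n\geq\frac1\Lambda,\qquad\int_\Omega q_n\geq\frac1\Lambda .
\end{gathered}
\end{equation}
A state is \emph{admissible} if it is nonnegative and bounded, with $E\leq\Lambda$ and $M,F\leq2\Lambda^3$. By the maximum principle, solutions remain admissible. Any bounded nonnegative datum is admissible once $\Lambda$ is enlarged.

Solutions are bounded mild solutions, left-continuous at the times $t_n$. They exist: add $1/j$ to the denominator of $P$ and let $j\to\infty$, using the compactness of the heat semigroups. Our estimates hold for every solution, so uniqueness is not needed. When nothing depends on $x$ and $\varepsilon=I_M=I_F=0$, \eqref{pde} is \eqref{ode} with time-dependent parameters and impulsive releases.

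We write $\norm{\cdot}_1$ for the $L^1(\Omega)$-norm and set
\begin{gather*}
W(t):=\norm{(E+M+F)(t)}_1,\qquad N(t):=W(t)+\norm{M_s(t)}_1,\qquad N_n:=N(t_n),\\
d_n:=|\zeta_n|+\sup_{t_{n-1}<t\leq t_n}\norm{(I_M+I_F)(t)}_1 .
\end{gather*}
The Neumann heat kernel is continuous and positive on $\overline\Omega\times\overline\Omega$ for $t>0$. Hence for every $\sigma>0$ there is $C_\sigma$ such that, for $D\in\{D_M,D_F,D_s\}$,
\begin{equation}\label{kernel}
C_\sigma^{-1}\norm f_1\leq e^{tD\Delta}f\leq C_\sigma\norm f_1\quad\text{in }\Omega,\qquad\forall t\geq\sigma,\ \forall f\geq0 .
\end{equation}

\section{Robustness margin of time-invariant feedback laws}\label{sec:margin}

In this section all the parameters of \eqref{ode} are known, except the constant $\delta_s$.

\begin{theorem}\label{th:margin}
Let $0<\delta_-<\delta_+$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume that $\delta_+/\delta_->\kappa$. Consider any time-invariant feedback law and any nonempty compact convex set $\mathcal A\subset\RR^p$. Then, for some $\delta_s\in[\delta_-,\delta_+]$, the set $\{\mathbf 0\}\times\mathcal A$ is not locally asymptotically stable for the closed-loop system.
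\item Assume that $\delta_+/\delta_-<\kappa$. Then there is a Lipschitz time-invariant feedback law with $p=1$ for which the origin is globally asymptotically stable for every $\delta_s\in[\delta_-,\delta_+]$.
\end{enumerate}
\end{theorem}

Usual stabilization corresponds to $\mathcal A=\{0\}$. A larger $\mathcal A$ allows for internal variables, such as bounded parameter estimates, which need not converge.

\subsection{Equilibria}

For $r\in[\kappa,+\infty]$, let
\begin{equation}\label{branch}
E_r:=K\Big(1-\frac1{\Ro}\Big(1+\frac{\gamma_s}{r-1}\Big)\Big),\qquad M_r:=\frac{cE_r}{\delta_M},\qquad Y_r:=\frac{M_r}{1-1/r}.
\end{equation}
These are continuous functions of $r$, which vanish at $\kappa$ and are positive for $r>\kappa$. Moreover $E_r$ increases to $E^*$. For $M=M_r$ and $M_s=Y_r/r$, with $r>\kappa$, one has $\Ro P(1-E_r/K)=1$. Therefore
\begin{equation}\label{equil}
\text{\eqref{ode} has an equilibrium with } E=E_r,\quad y=Y_r,\quad u=\delta_sY_r/r .
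\end{equation}
The equilibria without pest satisfy $u=\delta_sy$. So, if $r=\delta/\delta'>\kappa$, the same pair $(y,u)$ is stationary in an infested field with $\delta_s=\delta$ and in a pest-free field with $\delta_s=\delta'$. This does not yet prove (i), since the law need not have a steady state at that pair. We shall count its steady states by a degree.

\subsection{Degree of the closed-loop system}

We denote by $\deg(f,O)$ the Brouwer degree of $f$ on $O$ at the value $0$, taken \emph{modulo $2$}. It is unchanged by a permutation or a change of sign of the components of $f$, and by a diffeomorphism of the domain. We also use additivity, excision, homotopy invariance and the reduction property: the degree of $(s,v)\mapsto(s,G(s,v))$ is that of $G(0,\cdot)$ on the slice $\{s=0\}$ (see \cite[Chapter 1]{Deim}).

Fix a time-invariant law. Extend $(h,g)$ evenly in $y$, mollify it at scale $1/j$ and add $1/j$ to the first component. This gives smooth maps $(h_j,g_j)$, locally bounded uniformly in $j$, with $h_j>0$. By the definition of $\Phi$, along any subsequence,
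\begin{equation}\label{limit}
(y_j,w_j)\to(y,w)\ \Longrightarrow\ \operatorname{dist}\big((h_j,g_j)(y_j,w_j),\Phi(y,w)\big)\to0 .
\end{equation}
Let $f_j$ be the closed-loop vector field with $(h,g)$ replaced by $(h_j,g_j)$ and the equation for $F$ replaced by
\[
\dot F=\frac{bEM}{M+\gamma_sM_s+1/j}-\delta_FF+\frac1j .
\]
For the pest-free system, $f_j:=(h_j-\delta_sy,g_j)$. Let $\mathcal C$ be the state space, that is $[0,+\infty)^4\times\RR^p$ or $[0,+\infty)\times\RR^p$. In both cases $f_j$ is smooth on $\mathcal C$, and its flow $\phi^j_t$ takes its values in the interior of $\mathcal C$ for $t>0$.

Our first lemma adapts the classical index theorem of \cite{KZ}.

\begin{lemma}\label{lem:index}
Let $\mathcal K$ be a nonempty compact asymptotically stable set of the closed-loop system, or of the pest-free system. Let $V$ be an open convex set containing $\mathcal K$ and let $O:=V\cap\operatorname{int}\mathcal C$. Assume that $\overline O$ is a compact subset of the basin of $\mathcal K$. Then, for $j$ large, $f_j$ has no zero on $\partial O$ and $\deg(f_j,O)=1$.
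\end{lemma}

\begin{proof}
We use two standard facts on upper semicontinuous differential inclusions with compact convex values. First, the solutions starting in a compact subset of the basin stay in a compact set and converge to $\mathcal K$ uniformly \cite[Chapter 7]{GST}. Second, by \eqref{limit}, uniform limits of trajectories of the $f_j$ are solutions \cite[\S7]{Fil}. With Ascoli's theorem, they give $T>0$ such that, for $j$ large, $\phi^j_t$ is defined on $\overline O$ for $t\leq2T$ and $\phi^j_t(\overline O)\subset V$ for $t\in[T,2T]$. Thus $\phi^j_t(\overline O)\subset O$ for $t\in[T,2T]$ and, by iteration, for all $t\geq T$.

It follows that no point of $\partial O$ is an equilibrium or a periodic point. Hence $(\phi^j_t(x)-x)/t$, extended by $f_j(x)$ at $t=0$, is a homotopy without zero on $\partial O$ for $t\in[0,T]$. Since $O$ is convex and contains $\phi^j_T(\overline O)$, the map $\phi^j_T(x)-x$ is homotopic to $x_*-x$, with $x_*\in O$, whose degree is $1$.
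\end{proof}

\begin{lemma}\label{lem:cyl}
Let $Y>0$, let $B\subset\RR^p$ be bounded and open, and let $(\varphi,G):[0,Y]\times\overline B\to\RR\times\RR^p$ be continuous. Assume that $\varphi<0$ at the zeros of $G$ in $(\{0\}\times\overline B)\cup([0,Y]\times\partial B)$, and that $\varphi\neq0$ at the zeros of $G$ in $\{Y\}\times\overline B$. Then
\[
\deg\big((\varphi,G),(0,Y)\times B\big)=\deg\big(G(Y,\cdot),\{w\in B:\varphi(Y,w)>0\}\big).
\]
\end{lemma}

\begin{proof}
Let $R>\max|\varphi|$. For $y\in[Y,Y+R]$, set $G(y,w):=G(Y,w)$ and $\varphi(y,w):=\varphi(Y,w)-(y-Y)$. Now $\varphi<0$ at all the zeros of $G$ on the boundary of $(0,Y+R)\times B$. On this set $(\varphi,G)$ is thus homotopic to $(-1,G)$, and its degree is $0$. So the degrees on $(0,Y)\times B$ and on $(Y,Y+R)\times B$ are equal. On the latter set, take $(\varphi,w)$ as coordinates and apply the reduction property.
\end{proof}

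Given $B$, we define, when this degree makes sense,
\begin{equation}\label{defN}
\mathcal N_j(y,u):=\deg\big(g_j(y,\cdot),\{w\in B:h_j(y,w)<u\}\big).
\end{equation}
It counts, modulo $2$, the steady states of the law which release less than $u$ when the count is $y$.

\begin{lemma}\label{lem:free}
Let $B$ be bounded, open and convex. Assume that the pest-free system has a nonempty compact asymptotically stable set in $[0,Y)\times B$ whose basin contains $[0,Y]\times\overline B$. Assume also that, for $j$ large, $h_j>\delta_sY$ at the zeros of $g_j$ in $[0,Y]\times\partial B$. Then $\mathcal N_j(Y,\delta_sY)=1$ for $j$ large.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:index} with $V=(-\infty,Y)\times B$, then Lemma~\ref{lem:cyl} with $\varphi=\delta_sy-h_j$ and $G=g_j$.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{th:margin} (i)]
Assume that $\{\mathbf0\}\times\mathcal A$ is asymptotically stable for every $\delta_s\in[\delta_-,\delta_+]$.

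\emph{Step 1: choice of two death rates.} For each $\delta\in[\kappa\delta_-,\delta_+]$ there is a rational $\alpha\in(0,K)$ such that, with $B:=\{w:\operatorname{dist}(w,\mathcal A)<\alpha\}$, the set $[0,\alpha]^4\times\overline B$ lies in the basin both for $\delta_s=\delta$ and for $\delta_s=\delta/\kappa$. The interval being uncountable, one $\alpha$ serves for infinitely many $\delta$. We fix this $\alpha$ and this $B$.

For $w\in\partial B$ one has $(0,0)\notin\Phi(0,w)$, since otherwise $(\mathbf 0,w)$ would be an equilibrium in the basin and outside $\{\mathbf0\}\times\mathcal A$. By \eqref{limit} there is $\eta>0$ such that, for $j$ large,
\begin{equation}\label{side}
h_j>\eta\quad\text{at the zeros of $g_j$ in }[0,\eta]\times\partial B .
\end{equation}
Among our infinitely many values pick $\delta''<\delta$, and set
\[
\delta':=\delta''/\kappa,\qquad r:=\delta/\delta'>\kappa,\qquad Y:=Y_r>0 .
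\]
Since $\delta''$ and $\delta$ can be taken arbitrarily close, $Y$ can be made arbitrarily small. Let
\[
\hat E(M):=\frac{\delta_MM}{c},\qquad \hat F(M):=\frac{a\hat E(M)}{\beta_E(1-\hat E(M)/K)} .
\]
We take $Y$ so small that $Y$ and $\delta_+Y$ are less than $\eta$, that $Y$, $\hat E(Y)$ and $\hat F(Y)$ are less than $\alpha$, and that
\[
\psi(M):=\gamma_sY-(\Ro-1+\gamma_s)M+\frac{\Ro\delta_M}{cK}M^2
\]
is strictly decreasing on $[0,Y]$.

\emph{Step 2: the pest-free system.} By \eqref{side} and Lemma~\ref{lem:free}, used with $\delta_s=\delta$ and with $\delta_s=\delta'$,
\begin{equation}\label{ones}
\mathcal N_j(Y,\delta Y)=\mathcal N_j(Y,\delta'Y)=1\quad\text{for $j$ large.}
\end{equation}
Neither of these two pest-free systems has an equilibrium in $\{Y\}\times\overline B$. By \eqref{limit} there is thus $\sigma>0$ such that, for $j$ large,
\begin{equation}\label{gap}
|h_j-\delta Y|\geq\sigma\ \text{ and }\ |h_j-\delta'Y|\geq\sigma\quad\text{at the zeros of $g_j$ in }\{Y\}\times\overline B .
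\end{equation}

\emph{Step 3: the full system.} Let $\delta_s=\delta$ and $V:=\{E<\alpha,\ F<\alpha,\ M+M_s<Y\}\times B$. Lemma~\ref{lem:index} gives $\deg(f_j,O)=1$ for $j$ large. We now compute this degree in another way.

On $\{E<K\}$, take as coordinates $y$, $w$ and the components $\dot E,\dot M,\dot M_s$ of $f_j$. This is a diffeomorphism onto an open set, since $M_s$, $M$, $E$ and $F$ are recovered from them in this order. The slice $\{\dot E=\dot M=\dot M_s=0\}$ of $O$ consists of the $(y,w)\in(0,Y)\times B$ with $h_j(y,w)<\delta y$. On it, $M=y-h_j/\delta$, $E=\hat E(M)$ and $F=\hat F(M)$. The remaining components of $f_j$ are $(-\varphi_j,g_j)$, where
\begin{gather*}
\varphi_j(y,w):=Q_j\big(y,(y-h_j(y,w)/\delta)_+\big)-\frac1j,\\
Q_j(y,M):=\delta_F\hat F(M)-\frac{b\hat E(M)M}{M+\gamma_s(y-M)+1/j}.
\end{gather*}
The function $\varphi_j$ is continuous on $[0,Y]\times\overline B$ and equals $-1/j$ where $h_j\geq\delta y$. By reduction and excision,
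\begin{equation}\label{reduced}
\deg\big((\varphi_j,g_j),(0,Y)\times B\big)=1 .
\end{equation}

As $j\to\infty$, $Q_j(Y,\cdot)$ converges uniformly on $[0,Y]$ to
\[
Q(M):=\frac{\delta_F\hat F(M)}{M+\gamma_s(Y-M)}\,\psi(M).
\]
By \eqref{equil}, $\psi$ vanishes at $M_r=Y-\delta'Y/\delta$. Hence $Q>0$ on $(0,M_r)$ and $Q<0$ on $(M_r,Y]$. With \eqref{gap}, this shows that, for $j$ large and at every zero of $g_j$ in $\{Y\}\times\overline B$,
\[
\varphi_j>0\ \text{ if }\ \delta'Y<h_j<\delta Y,\qquad\varphi_j<0\ \text{ otherwise.}
\]
Moreover $\varphi_j<0$ for $y=0$ and, by \eqref{side}, at the zeros of $g_j$ in $[0,Y]\times\partial B$. By Lemma~\ref{lem:cyl}, excision and \eqref{ones}, the degree in \eqref{reduced} is therefore
\[
\deg\big(g_j(Y,\cdot),\{w\in B:\delta'Y<h_j(Y,w)<\delta Y\}\big)=\mathcal N_j(Y,\delta Y)-\mathcal N_j(Y,\delta'Y)=0 .
\]
This contradiction proves (i).
\end{proof}

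Under a mild assumption on the law, the failure is not confined to a neighborhood of the origin.

\begin{theorem}\label{th:large}
Let $r:=\delta_+/\delta_->\kappa$. Consider a time-invariant feedback law such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $R>0$, the set of $w$ with $(u,0)\in\Phi(y,w)$ for some $y,u\in[0,R]$ is bounded;
\item for $\delta_s=\delta_-$, the pest-free system has a globally asymptotically stable compact set on which $M_s<Y_r$.
\end{enumerate}
Then, for $\delta_s=\delta_+$, the closed-loop system has an equilibrium with $E\geq E_r$.
\end{theorem}

\begin{proof}
The arc $\Gamma:=\{(Y_s,\delta_+Y_s/s):s\in[r,+\infty]\}$ joins $(Y_r,\delta_-Y_r)$ to $(Y_\infty,0)$. Choose $R$ with $\Gamma\subset[0,R]^2$. Let $B$ be an open ball containing the closure of the set in (a) and the projection on $\RR^p$ of the set in (b). By \eqref{limit}, for $j$ large, $h_j>R$ at the zeros of $g_j$ in $[0,R]\times\partial B$. Lemma~\ref{lem:free} gives $\mathcal N_j(Y_r,\delta_-Y_r)=1$. On the other hand $\mathcal N_j(Y_\infty,0)=0$, since $h_j>0$. By homotopy invariance there are $(y_j,u_j)\in\Gamma$ and $w_j\in\overline B$ with $(h_j,g_j)(y_j,w_j)=(u_j,0)$. In the limit we get $(y,u)\in\Gamma$ and $w$ with $(u,0)\in\Phi(y,w)$, and \eqref{equil} concludes the proof.
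\end{proof}

Assumption (a) holds for every static law. Assumption (b) means that in a field without pest the releases die out, or settle at a moderate level. The theorem makes no claim on the stability of the equilibrium it produces.

\subsection{A feedback law reaching the margin}

As in \cite{BCDV,AAC,Bliman}, we try to keep $M_s/M$ above the critical ratio $(\Ro-1)/\gamma_s$. Following \cite{Bliman}, we use a lower estimate $w$ of $M_s$. If $\delta_+/\delta_-<\kappa$, there is $\theta$ with
\begin{equation}\label{theta}
\frac{\Ro-1}{\gamma_s}<\theta<\frac{\delta_-}{\delta_+-\delta_-}.
\end{equation}
For $k>0$, we define
\begin{equation}\label{marginlaw}
u=k\big(\theta y-(1+\theta)w\big)_+,\qquad\dot w=u-\delta_+w .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:margin} (ii)]
The set $\{E\leq K,\ F\leq2bK/\delta_F\}$ is a positively invariant neighborhood of the origin. All the solutions are global and enter it. It is thus enough to prove, for $k$ large, a uniform exponential estimate in this set.

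By \eqref{theta} there is $\mu\in(0,\min\{a,\delta_M,\delta_F,\delta_-\})$ such that
\begin{equation}\label{mu}
\frac{\theta(\delta_+-\delta_-)}{\delta_--\mu}<1,\qquad\lambda:=\frac{\beta_Eb}{(1+\gamma_s\theta)(a-\mu)(\delta_F-\mu)}<1 .
\end{equation}
Let $k\geq\mu+1$, $T>0$ and $\norm f:=\sup_{[0,T]}e^{\mu t}|f(t)|$. We denote by $n_0$ the norm of the initial state, and by $C$ constants independent of $k$, $T$, $\delta_s$ and the solution. Set $\xi:=M_s-w$ and $v:=\theta(M+\xi)-w$. Then
\[
u=kv_+,\qquad\dot\xi=-\delta_s\xi+(\delta_+-\delta_s)w .
\]
Since $u\geq0$, one has $w\geq-n_0e^{-\mu t}$ and therefore $\xi\geq-Cn_0e^{-\mu t}$. Since $\dot w=-\delta_+w$ when $w>\theta(M+\xi)$, one has $\norm w\leq n_0+\theta(\norm M+\norm\xi)$. Moreover
\[
\norm\xi\leq Cn_0+\frac{\delta_+-\delta_-}{\delta_--\mu}\norm w,\qquad\norm M\leq n_0+C\norm E .
\]
With \eqref{mu} we obtain
\begin{equation}\label{others}
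\norm M+\norm w+\norm\xi\leq C(n_0+\norm E).
\end{equation}
Hence $\dot v\leq-kv_++C(n_0+\norm E)e^{-\mu t}$. As $\theta M-M_s=v-(1+\theta)\xi$, this gives
\begin{equation}\label{deficit}
\norm{(\theta M-M_s)_+}\leq Cn_0+\frac{C}{k-\mu}\norm E .
\end{equation}

In our invariant set, $\dot E\geq\beta_EF-CE$ and $\dot F\geq-\delta_FF$. So, for $t\geq1$, one has $M(t)\geq C^{-1}(E+F)(t-1)$. Since also $E(t)\leq C(E+F)(t-1)$, we get $E\leq CM$ and
\[
PE-\frac{E}{1+\gamma_s\theta}=\frac{\gamma_s(\theta M-M_s)E}{(1+\gamma_s\theta)(M+\gamma_sM_s)}\leq C(\theta M-M_s)_+\qquad\text{for }t\geq1
\]
(if $M=0$, then $E=0$ and the inequality is trivial). For $t\leq1$, $PE\leq Cn_0$. The equations for $F$ and $E$, together with \eqref{deficit}, now yield
\[
\norm E\leq Cn_0+\frac{\beta_Eb}{(a-\mu)(\delta_F-\mu)}\norm{PE}\leq Cn_0+\Big(\lambda+\frac C{k-\mu}\Big)\norm E .
\]
For $k$ large, $\norm E\leq Cn_0$ for every $T$. The other components satisfy the same bound by \eqref{others} and the equation for $F$. This proves (ii).
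\end{proof}

\subsection{Numerical values}

The parameters of \cite[Table 1]{AAC} are $\beta_E=10$, $\nu=0.49$, $\nu_E=0.05$, $\delta_E=0.03$, $\delta_F=0.04$ and $\gamma_s=1$. They give $\Ro=76.5625$ and $\kappa\approx1.0132$. The range $[0.077,0.139]$ used there for $\delta_s$ in the robustness tests has ratio $1.8$. Even if $\delta_s$ is known within $\pm5\%$, the equilibrium of Theorem~\ref{th:large} has $E\geq0.87\,E^*$.

\begin{remark}
The narrow interval of gains found in \cite{AAC} for the law $u=k(M+M_s)$ is exactly $\delta_s/\kappa<k<\delta_s$. Theorem~\ref{th:margin} shows that no nonlinearity and no observer can improve on this ratio.
\end{remark}

\section{Global stabilization by a universal feedback law}\label{sec:universal}

\subsection{The feedback law and the stabilization result}

We turn to \eqref{pde}--\eqref{count}. Fix any three sequences $L_i\geq1$, $G_i\geq1$ and $\rho_i\in(0,1)$, $i\geq0$, such that
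\begin{equation}\label{seq}
L_i\to+\infty,\qquad G_i\to+\infty,\qquad\rho_i\to1 .
\end{equation}
The rule of the introduction corresponds to $L_i=G_i=2^{i+1}$ and $\rho_i=1-2^{-i-1}$. The state of the law is a level $z_n\geq0$ and a counter $i_n$. Initially the counter is $0$ and the level is arbitrary. Afterwards, with $i:=i_{n-1}$,
\begin{equation}\label{univ}
(z_n,i_n):=\begin{cases}(\rho_iz_{n-1},\,i)&\text{if }y_n\leq L_iz_{n-1},\\ (G_{i+1}y_n,\,i+1)&\text{if }y_n>L_iz_{n-1},\end{cases}
\qquad\qquad U_n:=z_n .
\end{equation}
In the second case we say that there is an \emph{alarm} at $t_n$.

Let $\mathcal T(t,s)$ be the evolution operator on $L^1(\Omega)^4$ of the linear system obtained from \eqref{pde} by setting $1/K=P=I_M=I_F=U_n=0$. It describes a small population whose females mate only with released males. It is positive, and it does not couple $M_s$ with the wild components.

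\begin{theorem}\label{th:universal}
Assume \eqref{bounds} and \eqref{seq}, and that $d_n=0$ for all $n$. The following properties are equivalent.
\begin{enumerate}[label=\textup{\textbf{(P.\arabic*)}}]
\item\label{P1} There are $C_0,\omega>0$ such that $\norm{\mathcal T(t,s)}\leq C_0e^{-\omega(t-s)}$ for all $t\geq s\geq0$.
\item\label{P2} There are $C,\mu>0$ such that, for every $m$ and every admissible datum at $t_m$ with $M_s=0$, some sequence of releases gives a solution with $W(t)\leq Ce^{-\mu(t-t_m)}W(t_m)$ for $t\geq t_m$.
\item\label{P3} There are $C,\mu>0$ and $i_*$ such that, for every $m$ and every admissible datum at $t_m$, the law \eqref{univ} started at $t_m$ raises at most $i_*$ alarms, and every solution satisfies
\begin{equation}\label{decay}
N(t)+z_n\leq Ce^{-\mu(t-t_m)}(N_m+z_m),\qquad\forall n\geq m,\ \forall t\in[t_n,t_{n+1}].
\end{equation}
\end{enumerate}
If $\varepsilon=0$, all three hold.
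\end{theorem}

In \ref{P2} the releases may depend on the whole state and on the present and future values of all the coefficients. The law \eqref{univ} knows none of them, nor $\Lambda$, $\Omega$, $\chi_n$ or $q_n$. Estimate \eqref{decay} gives Lyapunov stability, exponential convergence and a total release bounded by a multiple of $N_m+z_m$. Since $\Lambda$ is arbitrary, it applies to all bounded data, with constants that are uniform on bounded sets. For constant coefficients, \ref{P1} reads $\varepsilon\Ro<1$; a threshold of this kind was found in \cite{AD}.

The proof relies on three lemmas. Below, $C$ denotes constants depending only on $\Omega$, the diffusion constants, $\tau$, $\Lambda$ and, when they occur, $C_0$, $\omega$ and $\mu_*$. The first lemma says that one count gives the size of the whole population up to an unknown, but fixed, factor.

\begin{lemma}\label{lem:obs}
There is $C_1\geq1$ such that, for all releases and all $n\geq1$,
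\begin{gather}
N(t)\leq C_1(N_{n-1}+U_{n-1}+d_n)\quad\text{for }t\in[t_{n-1},t_n],\label{growth}\\
y_n\leq C_1(N_n+d_n),\qquad N_n\leq C_1(y_n+d_n).\label{obs}
\end{gather}
\end{lemma}

\begin{proof}
Let $s:=t_{n-1}$. Integration of \eqref{pde} over $\Omega$ gives $N(t)\leq C(N(s^+)+d_n)$ on $[s,t_n]$, hence \eqref{growth}. The first inequality in \eqref{obs} is clear. For the second one, by \eqref{bounds} and \eqref{count}, it suffices to show that
\begin{equation}\label{lower}
(M+M_s)(t_n)\geq C^{-1}N(s^+)\quad\text{in }\Omega .
\end{equation}
By \eqref{kernel}, $F(t)\geq C^{-1}\norm{F(s)}_1$ in $\Omega$ for $t\in[s+\tau/4,t_n]$. Since the state is admissible, $\partial_tE\geq F/\Lambda-CE$. Thus
\[
\norm{E(t)}_1\geq C^{-1}\big(\norm{E(s)}_1+\norm{F(s)}_1\big)\quad\text{for }t\in[s+\tau/2,t_n].
\]
Duhamel's formula and \eqref{kernel} give, in $\Omega$,
\[
(M+M_s)(t_n)\geq C^{-1}\Big(\norm{M(s)}_1+\norm{M_s(s^+)}_1+\int_{s+\tau/2}^{s+3\tau/4}\norm{E(t)}_1\,dt\Big),
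\]
and \eqref{lower} follows.
\end{proof}

The second lemma says that a large release which decreases slowly keeps the wild population below it. The difficulty is that a trap only controls $L^1$-norms, whereas $E$ does not diffuse. Where $E$ is concentrated, wild males may outnumber the sterile ones.

\begin{lemma}\label{lem:supp}
Assume \ref{P1} and let $\mu_*\in(0,\omega)$. There is $\eta\in(0,1]$ with the following property. Let $\mu\in(0,\mu_*]$, $\rho:=e^{-\mu\tau}$, $z>0$ and $m<l$. If
\[
W(t_m)\leq\eta z,\qquad U_n\geq z\rho^{n-m}\ \ (m\leq n<l),\qquad d_n\leq\eta z\rho^{n-m}\ \ (m<n\leq l),
\]
then $W(t)\leq ze^{-\mu(t-t_m)}$ on $[t_m,t_l]$.
\end{lemma}

\begin{proof}
We may assume that $m=0$. For $T\leq t_l$ let $X=X(T):=\sup_{[0,T]}e^{\mu t}W(t)$, and let $t\leq T$. One has $\norm{(I_M+I_F)(t)}_1\leq\eta ze^{-\mu t}$. In particular $W(t)\leq C\eta z$ for $t\leq\tau$.

For $t\geq\tau$, we apply \eqref{kernel} to the release made at the time $t_n\in(t-2\tau,t-\tau]$. This gives $M_s(t)\geq C^{-1}ze^{-\mu t}$ in $\Omega$, and therefore
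\begin{equation}\label{Psmall}
\norm{P(t)}_1\leq CX/z\quad\text{for }t\geq\tau .
\end{equation}

Let $\sigma\in(0,\tau]$. We separate the females older than $\sigma$, which have dispersed, from the younger ones, which are few. For $t\geq\tau$ set
\[
F^\flat(t):=e^{\sigma D_F\Delta}F(t-\sigma),\qquad F^\sharp(t):=\int_{t-\sigma}^te^{(t-s)D_F\Delta}(\Lambda E+I_F)(s)\,ds,
\]
and for $t<\tau$ set $F^\flat:=0$ and $F^\sharp:=F$. Then $F\leq F^\flat+F^\sharp$ and
\begin{equation}\label{split}
\norm{F^\flat(t)}_\infty\leq C_\sigma Xe^{-\mu t},\qquad\norm{F^\sharp(t)}_1\leq C(\sigma X+\eta z)e^{-\mu t}.
\end{equation}
Here and below only the constants $C_\sigma$ depend on $\sigma$.

Applied to data of the form $(E,0,0,0)$, \ref{P1} gives $\exp(-\int_s^ta)\leq C_0e^{-\omega(t-s)}$ almost everywhere in $\Omega$. Hence $E\leq E^\flat+E^\sharp$, where
\[
E^\flat(t):=C\int_0^te^{-\omega(t-s)}F^\flat(s)\,ds,\qquad E^\sharp(t):=Ce^{-\omega t}E(0)+C\int_0^te^{-\omega(t-s)}F^\sharp(s)\,ds .
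\]
Since $\mu\leq\mu_*<\omega$, $E^\flat$ and $E^\sharp$ also satisfy \eqref{split}. Using $P\leq1$, \eqref{Psmall} and the fact that $E^\flat=0$ for $t<\tau$, we get
\[
\norm{(PE)(t)}_1\leq\norm{E^\sharp(t)}_1+\norm{P(t)}_1\norm{E^\flat(t)}_\infty\leq\Big(C(\sigma X+\eta z)+C_\sigma\frac{X^2}z\Big)e^{-\mu t}.
\]

As $\mathcal T$ is positive and the term $-\beta_EFE/K$ is nonpositive, Duhamel's formula gives
\[
W(t)\leq C_0e^{-\omega t}W(0)+C_0\int_0^te^{-\omega(t-s)}\norm{(\Lambda PE+I_M+I_F)(s)}_1\,ds .
\]
Thus $X\leq C_2(\sigma X+\eta z)+C_\sigma X^2/z$, with $C_2\geq1$ independent of $\sigma$. Taking $\sigma:=\min\{\tau,1/(2C_2)\}$, we obtain
\begin{equation}\label{boot}
X\leq2C_2\eta z+2C_\sigma X^2/z .
\end{equation}
Choose $\eta$ with $4C_2\eta\leq1$ and $16C_2C_\sigma\eta<1$. Then \eqref{boot} excludes the value $X=4C_2\eta z$. Since $X(T)$ is continuous and $X(0)\leq\eta z$, we conclude that $X(t_l)<4C_2\eta z\leq z$.
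\end{proof}

The third lemma says that, once the law is tuned high enough, only a disturbance can cause an alarm.

\begin{lemma}\label{lem:quiet}
Assume \ref{P1} and let $\mu_*\in(0,\omega)$. There are $L_*$ and $G_*$ with the following property. Suppose that the $i$-th alarm occurs at $t_m$ and the next one at $t_l$, and that
\begin{equation}\label{tuned}
L_i\geq L_*,\qquad G_i\geq G_*,\qquad\rho_i\geq e^{-\mu_*\tau}.
\end{equation}
Then $d_n>z_m\rho_i^{n-m}/G_*$ for some $n\in\{m,\dots,l\}$.
\end{lemma}

\begin{proof}
Let $G_*:=2C_1/\eta$, $z:=z_m>0$ and $\rho:=\rho_i$. Assume that $d_n\leq z\rho^{n-m}/G_*$ for $m\leq n\leq l$. By \eqref{obs},
\begin{equation}\label{start}
N_m\leq C_1(z/G_i+d_m)\leq\eta z .
\end{equation}
Since $U_n=z\rho^{n-m}$ for $m\leq n<l$, Lemma~\ref{lem:supp} gives
\begin{equation}\label{wild}
W(t_l)\leq z\rho^{l-m}.
\end{equation}
Using \ref{P1}, \eqref{start}, $U_n\leq z\rho^{n-m}$ and $\mu_*<\omega$, we also get
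\[
\norm{M_s(t_l)}_1\leq Cz\sum_{n=m}^{l-1}e^{-\omega\tau(l-n)}\rho^{n-m}\leq Cz\rho^{l-m}.
\]
By \eqref{obs}, $y_l\leq Cz\rho^{l-m}\leq Cz_{l-1}$. If $L_*$ is this last constant, there is no alarm at $t_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Assume \ref{P1}. Our hypotheses are invariant under the shift $t\mapsto t+t_m$, so we may start the law at $t_0=0$. Take $\mu_*:=\omega/2$. By \eqref{seq}, some $i_*\geq1$ satisfies \eqref{tuned}. By Lemma~\ref{lem:quiet} there are at most $i_*$ alarms.

From now on the constants may also depend on $L_i,G_i,\rho_i$ for $i\leq i_*$. In both cases of \eqref{univ} one has $y_n\leq Cz_n$. Hence, by \eqref{obs},
\begin{equation}\label{Nz}
N_n\leq Cz_n\quad\text{for }n\geq1 .
\end{equation}
By \eqref{growth} and \eqref{obs}, $z_n\leq C(N_{n-1}+z_{n-1})$ for $n\geq1$. So $z_1\leq C(N_0+z_0)$ and, by \eqref{Nz}, $z_n\leq Cz_{n-1}$ for $n\geq2$. When there is no alarm, $z_n\leq\bar\rho z_{n-1}$ with $\bar\rho:=\max_{i\leq i_*}\rho_i<1$. Since there are at most $i_*$ alarms, $z_n\leq C\bar\rho^{\,n}(N_0+z_0)$. With \eqref{Nz} and \eqref{growth}, this proves \ref{P3}.

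Property \ref{P3} implies \ref{P2}: take $z_m=0$.

Assume \ref{P2}. Let $Z=(E^0,M^0,F^0,0)$ be bounded and nonnegative. We apply \ref{P2} to the datum $\lambda Z$, with $\lambda>0$ small. On a fixed interval $[t_m,t]$ the wild components are $O(\lambda)$ in $L^\infty$, whatever the releases. So $\beta_EFE/K=O(\lambda^2)$. Since $(1-\varepsilon)P\geq0$, Duhamel's formula gives
\[
\lambda\norm{\mathcal T(t,t_m)Z}_1-O(\lambda^2)\leq W(t)\leq Ce^{-\mu(t-t_m)}\lambda\norm Z_1 .
\]
We divide by $\lambda$ and let $\lambda\to0$. By positivity and density, the wild part of $\mathcal T(t,t_m)$ decays exponentially, uniformly in $m$. So does its sterile part, since $\delta_s\geq1/\Lambda$. As $\mathcal T(t,s)$ is bounded for $t-s\leq\tau$, \ref{P1} follows.

Finally, if $\varepsilon=0$, the linear system is triangular. Its component $F$ decays exponentially, hence so do $E$ and then $M$, and \ref{P1} holds.
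\end{proof}

\begin{remark}
For the model \eqref{ode}, the same proofs apply if each release is spread over the following period, that is $u=U_n/\tau$ on $[t_n,t_{n+1})$. So the obstruction of Theorem~\ref{th:margin} is overcome by sampling and resetting the state of the law, and not by the use of impulses.
\end{remark}

\subsection{Limited production capacity}

Assume now that at most $\overline U>0$ males can be released at a time. We keep the rule \eqref{univ} for $(z_n,i_n)$ and release
\begin{equation}\label{sat}
U_n:=\min\{z_n,\overline U\}.
\end{equation}

\begin{theorem}\label{th:capacity}
Assume \eqref{bounds}, \eqref{seq}, \ref{P1} and $d_n=0$ for all $n$. Assume also that the constant releases $U_n=\overline U$ drive $W$ to $0$, uniformly with respect to the initial time $t_m$ and the admissible solution. Then \ref{P3} holds for the law \eqref{sat}.
\end{theorem}

\begin{proof}
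In the proofs of Lemma~\ref{lem:quiet} and of \ref{P3}, a lower bound on $U_n$ was used only to get \eqref{wild}. It suffices to prove \eqref{wild} again, for $i$ large. We keep the notation of Lemma~\ref{lem:quiet}.

Let $\overline W$ be an upper bound of $W$ over the admissible states. Let $J$ be such that $J$ consecutive releases of size $\overline U$ always bring $W$ below $\eta\overline U$. We take $i$ satisfying \eqref{tuned} and
\[
G_i\,\frac{\eta\overline U}{C_1}\,e^{-\mu_*\tau J}\geq\max\{\overline U,\overline W\}.
\]
If $W(t_m)\leq\eta\overline U$, then \eqref{wild} follows from \eqref{start} and Lemma~\ref{lem:supp}, applied with $\min\{z,\overline U\}$ in place of $z$.

Otherwise $y_m\geq\eta\overline U/C_1$ by \eqref{obs}, so that $z\rho^J\geq\max\{\overline U,\overline W\}$. If $l\leq m+J$, then $W(t_l)\leq\overline W\leq z\rho^{l-m}$. If $l>m+J$, then $U_n=\overline U$ for $m\leq n\leq m+J$ and $W(t_{m+J})\leq\eta\overline U$. Lemma~\ref{lem:supp}, applied from $t_{m+J}$ with $\overline U$ in place of $z$, gives $W(t_l)\leq\overline U\rho^{l-m-J}\leq z\rho^{l-m}$.
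\end{proof}

Thus, whenever releasing at full capacity forever eliminates the pest uniformly, the saturated law eliminates it with a finite total release. By Lemma~\ref{lem:supp}, this is the case if $\overline U\geq\overline W/\eta$.

\subsection{Robustness to immigration and counting errors}

If bounds on the coefficients are known, however rough, the three sequences can be frozen. The law then tolerates permanent disturbances, and it achieves any decay rate below $\omega$.

\begin{theorem}\label{th:iss}
Assume \eqref{bounds} and \ref{P1}. Let $\mu_*\in(0,\omega)$ and $\rho:=e^{-\mu_*\tau}$. Consider \eqref{univ} with $\rho_i=\rho$, $L_i=L\geq L_*$ and $G_i=G\geq G_*$ for all $i$. There is $C>0$ such that, for all admissible data and all disturbances,
\[
N_n+z_n\leq C\Big(\rho^n(N_0+z_0)+\max_{1\leq k\leq n}\rho^{n-k}d_k\Big),\qquad\forall n\geq1 .
\]
\end{theorem}

\begin{proof}
Let $S_n$ be the expression in parentheses, and let $S_0:=N_0+z_0$. Then $\rho S_{n-1}\leq S_n$ and $d_n\leq S_n$. As before $y_n\leq Cz_n$ for $n\geq 1$, so \eqref{obs} gives
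\begin{equation}\label{NzS}
N_n\leq C(z_n+S_n)\quad\text{for }n\geq0 .
\end{equation}
Consider an alarm at $t_l$. If it is the first one, $\rho z_{l-1}=\rho^lz_0\leq S_l$. Otherwise let $t_m$ be the previous one. With $n$ given by Lemma~\ref{lem:quiet},
\[
\rho z_{l-1}=z_m\rho^{l-m}\leq G_*\rho^{l-n}d_n\leq G_*S_l .
\]
In both cases \eqref{growth}, \eqref{obs} and \eqref{NzS} yield $z_l\leq C(N_{l-1}+z_{l-1}+d_l)\leq CS_l$. We may assume that $C\geq1$. The inequality $z_n\leq CS_n$ then holds for $n=0$ and at each alarm, and it is preserved by the steps without alarm. We conclude with \eqref{NzS}.
\end{proof}

\begin{remark}
Some prior knowledge is necessary for an estimate of this kind. In the homogeneous model, the wild males add to $y_n$ a signal which is bounded independently of $\gamma_s$. No law can tell this signal from a counting error in a pest-free field. A law satisfying such an estimate therefore makes releases that are bounded independently of $\gamma_s$, and these cannot eliminate an established population when $\gamma_s$ is small.
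\end{remark}

\section{Comparison of the feedback laws}\label{sec:comparison}

Table~\ref{tab} lists the laws considered above. All of them measure only the total number of males.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.2cm}|p{4.2cm}|p{4.4cm}|}
\hline
Law & Knowledge required & Result\\ \hline
Linear law of \cite{AAC} & $\delta_s$ within a factor $\kappa$ & stability in an invariant subset\\ \hline
Any time-invariant law & $\delta_s$ within a factor $\kappa$ & impossible on a wider interval\\ \hline
Law \eqref{marginlaw} & $\delta_s$ within a factor less than $\kappa$, and the other parameters & global asymptotic stability\\ \hline
Law \eqref{univ}, frozen & rough bounds & exponential stability, robust to immigration and errors\\ \hline
Law \eqref{univ} with \eqref{seq} & none & exponential stability whenever it is achievable\\ \hline
\end{tabular}
\caption{Feedback laws based on the total male count. The last two apply to the seasonal and spatial model \eqref{pde}.}\label{tab}
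\end{table}

The contrast has a simple interpretation. Near the critical ratio, wild males make up only the fraction $1-1/\kappa$ of the count, and a small error on $\delta_s$ hides them. The law \eqref{univ} does not try to estimate this fraction. It lets the releases decrease until the wild males become visible, if they ever do, and then jumps over the ambiguous range.

\section{Conclusion}

We have determined when the total male count suffices for robust elimination:
\begin{itemize}
\item[1)] time-invariant laws tolerate an uncertainty on $\delta_s$ up to the ratio $1+\gamma_s/(\Ro-1)$, and not beyond;
\item[2)] one sampled law with resets tolerates any uncertainty, in seasonal and heterogeneous environments, whenever uniform exponential elimination is possible at all.
\end{itemize}

Several questions remain. We have not treated the limit case $\delta_+/\delta_-=\kappa$. The constants of Section~\ref{sec:universal} are not optimized and may be large, and we have not run simulations. Before any use in the field, the sequences $L_i$, $G_i$ and $\rho_i$ should be chosen so as to limit the total release and the duration of the campaign. Finally, small populations and their trap counts are random, and it would be interesting to extend Theorem~\ref{th:universal} to a stochastic model.

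\end{document}
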